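\documentclass[12pt,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.7cm]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\mP}{\mathbb P}
\newcommand{\mL}{\mathbb L}
\newcommand{\sF}{\mathscr F}
\newcommand{\cR}{\mathcal R}
\newcommand{\cE}{\mathcal E}
\newcommand{\bbp}{{\boldsymbol p}}
\newcommand{\bbq}{{\boldsymbol q}}
\newcommand{\bba}{{\boldsymbol a}}
\allowdisplaybreaks

\begin{document}
\title[Approximation of kinetic SDEs from one quadrature estimate]
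{Approximation of stochastic kinetic equations: weak and strong rates from one quadrature estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hao, L\^e and Ling obtained weak and strong convergence rates for a tamed
Euler--Maruyama scheme for kinetic SDEs with singular drift, by two separate
arguments. We deduce both rates from one quadrature estimate, which is proved by
shifting a Gaussian density and applying Burkholder's inequality. The proof uses
no paraproducts, stochastic sewing lemma or Schauder theory in Besov spaces. For
a drift of regularity $\beta$ it also gives the better rate
$(1+\beta)/2-\epsilon$ in both senses.
\end{abstract}
\maketitle

\section{Introduction}

Let $W$ be a $d$-dimensional Brownian motion on
$(\Omega,\sF,(\sF_t)_{t\ge0},\mP)$, let $\zeta$ be an $\sF_0$-measurable random
vector in $\R^{2d}$, and let $b:[0,1]\times\R^{2d}\to\R^d$ be Borel. This paper
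concerns the kinetic equation
\begin{equation}\label{eq:SDE}
dX_t=V_t\,dt,\qquad dV_t=b_t(Z_t)\,dt+dW_t,\qquad Z_0=\zeta,
\end{equation}
for the position and velocity $Z=(X,V)$ of a particle. The noise acts only on
$V$, but it still makes \eqref{eq:SDE} well posed for rough $b$. Integrability
of $b$ is enough for weak solutions \cite{CM,RZ}, and the classical results on
strong solutions ask for about $2/3$ of a derivative in $x$ \cite{CR,FFPV,Zh}.

For non-degenerate SDEs with irregular drift, strong rates for the
Euler--Maruyama scheme were obtained in \cite{MT,DG,NS,BDG,DGL,LL} and weak rates
in \cite{JM,Ho}. For degenerate noise, \cite{LS} gives strong order almost $1/4$
when the drift is piecewise Lipschitz. Hao, L\^e and Ling
\cite[Theorem~2.8]{HLL} reached order $1/2$ in both senses for \eqref{eq:SDE}
with an unbounded drift. They develop the weak estimate further in \cite{HLL2},
and stable noise is treated in \cite{Li}. Our purpose is to give a short,
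self-contained proof of their theorem.

\subsection*{The numerical scheme}
Put $k_n(t):=\lfloor nt\rfloor/n$ and $\Gamma_t(x,v):=(x+tv,v)$. For a path $Y$
in $\R^{2d}$ write
\[
\bar Y_t:=\Gamma_{t-k_n(t)}Y_{k_n(t)}.
\]
Given $\vartheta>0$ and a probability density $\phi$, set
$\phi_n(x,v):=n^{4d\vartheta}\phi(n^{3\vartheta}x,n^\vartheta v)$ and
$b^n_t:=b_t*\phi_n$. The scheme $Z^n=(X^n,V^n)$ of \cite{HLL} is
\begin{equation}\label{eq:EM}
dX^n_t=V^n_t\,dt,\qquad dV^n_t=b^n_t(\bar Z^n_t)\,dt+dW_t,\qquad Z^n_0=\zeta .
\end{equation}

\subsection*{The convergence rate}
We bound the total variation error and the strong error by the same quantity
$\rho_n$; see Theorem~\ref{thm:main}. If $b$ has regularity $\beta$, $\phi$ is a
standard symmetric mollifier and $\vartheta=1/2$, then $\rho_n$ can be taken of
order $n^{-(1+\beta)/2+\epsilon}$. Both estimates of \cite[Theorem~2.8]{HLL}
follow; see Corollary~\ref{cor:HLL}.

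\subsection*{Idea of the proof}
Let $u$ solve the backward Kolmogorov equation of \eqref{eq:SDE} with terminal
value $\varphi$, and let $g=\nabla_vu$. Then $u_t(Z_t)$ has no drift, and the
drift of $u_t(Z^n_t)$ is
\begin{equation}\label{eq:quad}
\int_0^tg_s(Z^n_s)\cdot e_s(Z^n)\,ds,\qquad\text{where}\quad
e_s(Y):=b^n_s(\bar Y_s)-b_s(Y_s).
\end{equation}
\begin{enumerate}
\item For bounded $\varphi$, the mean of \eqref{eq:quad} is the weak error. For
$\varphi(x,v)=v$, the function $u$ is Zvonkin's transformation, and
\eqref{eq:quad} controls the strong error. One moment bound for \eqref{eq:quad}
therefore gives both rates.
\item By Girsanov's theorem we may replace $Z^n$ by the driftless process. We
condition the integrand at time $s$ on $\sF_{s-\tau}$. Discretization and
mollification then both act as small random shifts of the argument of $b$, and
the mean effect of a centred shift is controlled by second differences. We leave
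one difference on $b$ and move the other onto $g$ and the Gaussian density. This
gives the factor $\rho_n\tau^{-\alpha/2}$ with $\alpha<1$.
\item We telescope over dyadic lags $\tau$. Each level is an average of
martingales, so it gains a factor $\tau^{1/2}$, and the levels sum.
\end{enumerate}

Several of these ideas are borrowed. The reduction of the strong error to a
quadrature problem by the transformations of Zvonkin \cite{Zv} and Girsanov is
the strategy of \cite{DG,NS,DGL,LL,HLL}; as in \cite{MT}, we apply it on short
intervals. The representation of the weak error goes back to Talay and Tubaro
\cite{TT}. Holland \cite{Ho} combined it with a quadrature estimate for
non-degenerate equations with H\"older drift. The third step is McLeish's
mixingale argument \cite{Mc,Ha} in continuous time, and it is a relative of the
dyadic argument behind L\^e's stochastic sewing lemma \cite{Le}. Our
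contribution is the conditional estimate in the second step. It treats both
sources of error at once, and it allows weights $g$ rough enough to cover both
choices of $\varphi$.

\subsection*{Organization of the paper}
Section~\ref{sec:main} states the results and Section~\ref{sec:tools} contains
the elementary tools. Section~\ref{sec:PDE} treats the Kolmogorov equation and
weak well-posedness. The quadrature estimate is proved in
Section~\ref{sec:quad}, and the two rates are deduced in
Section~\ref{sec:rates}. Appendix~\ref{app} compares our hypotheses with those of
\cite{HLL}.

\section{Notations and main results}\label{sec:main}
\subsection{Notations}
For $z=(x,v)\in\R^{2d}$ and $t>0$ let
\[
|z|_\bba:=|x|^{1/3}+|v|,\qquad D_tz:=(t^{3/2}x,t^{1/2}v),\qquad
\delta_zf:=f(\cdot+z)-f .
\]
Since $|D_tz|_\bba=t^{1/2}|z|_\bba$ and $1\wedge|z|\le1\wedge|z|_\bba$, we have
\begin{equation}\label{eq:elem}
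1\wedge|D_t^{-1}z|\le t^{-\alpha/2}|z|_\bba^\alpha,\qquad 0<\alpha\le1 .
\end{equation}
For $\bbp=(p_x,p_v)$, with conjugate pair $\bbp'$, put
\[
\|f\|_\bbp:=\Big(\int_{\R^d}\|f(\cdot,v)\|_{L^{p_x}(\R^d)}^{p_v}\,dv\Big)^{1/p_v},
\qquad p:=p_x\wedge p_v,\qquad \kappa:=\frac{3d}{p_x}+\frac d{p_v}.
\]
The corresponding space is $\mL^\bbp$, and $\kappa$ is the number written
$\bba\cdot d/\bbp$ in \cite{HLL}. The norm is invariant under translations and
under $f\mapsto f\circ\Gamma_t$, and
$\|f\circ D_t\|_\bbp=t^{-\kappa/2}\|f\|_\bbp$. We write $\|\cdot\|_\infty$ for
the supremum norm, $\|\cdot\|_{L^m}$ for the norm of $L^m(\Omega)$, and
$\E_r:=\E[\,\cdot\,|\sF_r]$.

\begin{definition}
Let $a$ be progressively measurable with $\int_0^1|a_t|\,dt<\infty$ a.s. The
\emph{kinetic process with drift $a$} is the process $Y=(Y^x,Y^v)$ given by
$Y_0=\zeta$, $dY^x_t=Y^v_t\,dt$ and $dY^v_t=a_t\,dt+dW_t$. A solution of
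\eqref{eq:SDE} is a kinetic process $Z$ with drift $b_t(Z_t)$. The kinetic
process with drift $0$ is denoted by $M$.
\end{definition}

\subsection{Main results}
\begin{assumption}[Weak]\label{ass:w}
We have $\beta\in(0,1)$, $\bbp\in(2,\infty)^2$ and $\kappa<1$. There is a
constant $K$ such that $\|b_t\|_\bbp\le K$ and
$\|\delta_zb_t\|_\bbp\le K|z|_\bba^\beta$ for all $t$ and $z$.
\end{assumption}

\begin{assumption}[Strong]\label{ass:s}
Assumption~\ref{ass:w} holds, and
$\|\delta_{(x,0)}b_t\|_\bbp\le K|x|^{(2+\beta)/3}$ for all $t$ and $x$.
\end{assumption}

\begin{definition}\label{def:order}
The density $\phi$ \emph{has order $\gamma$} if $\phi\in\mL^{\bbp'}$,
$\int|z|_\bba^\gamma\phi(z)\,dz<\infty$ and, in case $\gamma>1$,
$\int v\,\phi(x,v)\,dx\,dv=0$.
\end{definition}
A bounded, even, compactly supported density has every order.

\begin{theorem}\label{thm:main}
Let Assumption~\ref{ass:w} hold, let $0<\vartheta<(2\kappa)^{-1}$ and
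$\epsilon>0$, and let $\phi$ have order $\gamma\in[\beta,1+\beta)$. Put
\[
\rho_n:=n^{-\frac{1+\beta}2+\epsilon}+n^{-\vartheta\gamma},\qquad
\nu:=\kappa\,(\vartheta\vee\tfrac12)<\tfrac12 .
\]
\begin{enumerate}[(i)]
\item {\bf(Weak convergence)} Equation \eqref{eq:SDE} has a weak solution,
unique in law. For all $t\in(0,1]$ and $n\ge1$,
\begin{equation}\label{eq:weak}
\big\|\mP\circ(Z^n_t)^{-1}-\mP\circ(Z_t)^{-1}\big\|_{\rm var}\le C\,t^{-\nu}\rho_n .
\end{equation}
\item {\bf(Strong convergence)} Under Assumption~\ref{ass:s}, equation
\eqref{eq:SDE} has a pathwise unique strong solution. For all $m\in[1,p)$ and
$n\ge1$,
\begin{equation}\label{eq:strong}
\Big\|\sup_{t\in[0,1]}|Z_t-Z^n_t|\Big\|_{L^m}\le C\rho_n .
\end{equation}
\end{enumerate}
The constants depend only on $d,\bbp,\beta,K,\vartheta,\gamma,\phi,\epsilon$ and
$m$.
\end{theorem}

The hypotheses of \cite{HLL} are stated with the Littlewood--Paley blocks
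$\cR^\bba_j$ and $\cR^x_k$, recalled in Appendix~\ref{app}. They read
\begin{align}
\sup_t\,\sup_{j\ge0}\,2^{j\beta}\|\cR_j^\bba b_t\|_\bbp&<\infty,\label{eq:Bw}\\
\sup_t\,\sup_{j,k\ge0}\,2^{2k/3}\,2^{j\beta}\|\cR^x_k\cR_j^\bba b_t\|_\bbp&<\infty.\label{eq:Bs}
\end{align}

\begin{corollary}[{\cite[Theorem~2.8]{HLL}}]\label{cor:HLL}
Let $\beta\in(0,1/3)$, $\bbp\in(2,\infty)^2$, $\kappa<1$ and
$0<\vartheta<(2\kappa)^{-1}$.
\begin{enumerate}[(i)]
\item If \eqref{eq:Bw} holds, $\vartheta=1/2$ and $\phi$ has order $1$, then
\[
\int_0^1\big\|\mP\circ(Z^n_t)^{-1}-\mP\circ(Z_t)^{-1}\big\|^2_{\rm var}\,dt\le Cn^{-1}.
\]
\item If \eqref{eq:Bs} holds and $\phi$ has order $1+\beta-\kappa$, then for
$m\in[1,p)$ and $\epsilon>0$,
\[
\Big\|\sup_{t\in[0,1]}|Z_t-Z^n_t|\Big\|_{L^m}\le
C\big(n^{-\frac{1+\beta/3}2+\epsilon}+n^{-\vartheta(1+\beta-\kappa)+\epsilon}\big).
\]
\end{enumerate}
\end{corollary}
\begin{proof}
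By Lemma~\ref{lem:besov}, conditions \eqref{eq:Bw} and \eqref{eq:Bs} imply
Assumptions~\ref{ass:w} and~\ref{ass:s} respectively. For (i), take $\gamma=1$
and $\epsilon=\beta/2$ in \eqref{eq:weak}, and note that $2\nu=\kappa<1$. For
(ii), take $\gamma=1+\beta-\kappa$ in \eqref{eq:strong}.
\end{proof}

\subsection*{Discussion of the main results}
\begin{enumerate}
\item {\bf The hypotheses.}
\begin{enumerate}
\item In \cite{HLL}, $\phi$ is only called a probability density. The finiteness
of $\|\phi\|_{\bbp'}$ and of a moment is used there in Corollary~5.4 and
Lemma~A.3. Definition~\ref{def:order} makes this explicit. Centring enters
Corollary~\ref{cor:HLL} only in part (ii), when $\beta>\kappa$.
Example~\ref{ex:phi} shows that the statement is false if the moment condition or
the centring is dropped.
\item Condition \eqref{eq:Bs} asks for $2/3$ of a derivative in $x$, which is how
\cite{HLL} describes and uses the space $\mathbb B^{2/3,\beta}_{\bbp;x,\bba}$.
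The displayed definition of the mixed norm there divides the first index by $3$,
and in that normalization the index should read $2$. The condition is quoted with
index $2$ in \cite{half}.
\end{enumerate}
\item {\bf Comparison of the proofs.}
\begin{enumerate}
\item The weak estimate in \cite{HLL,HLL2} splits the error into three terms. It
uses paraproducts, semigroup bounds in Besov spaces, time regularity of the law
of $Z^n$, and a Gr\"onwall argument for the difference of the densities. Here it
follows from Proposition~\ref{prop:quad} by summing a geometric series.
\item The strong estimate in \cite{HLL} uses shifted stochastic sewing, a further
stopping time argument for the supremum, Schauder theory in mixed Besov spaces,
maximal functions, and a separate estimate for $b-b^n$. We use standard
stochastic calculus, Burkholder's inequality, the singular Gr\"onwall lemma, and
the description of H\"older spaces by second differences. The last three are
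stated where they are used.
\end{enumerate}
\item {\bf Comparison of the results.} In the strong rate, $\beta/3$ becomes
$\beta$, and the loss of $\kappa$ disappears for a standard mollifier. The weak
rate exceeds $1/2$. On the other hand, our proof uses $\beta>0$, as assumed in
\cite[Theorem~2.8]{HLL}. We do not reprove the additional estimates of
\cite[Theorem~6.1]{HLL} and \cite{HLL2}, which allow $\beta=0$ and other Lebesgue
norms of the densities.
\end{enumerate}

\section{Tools}\label{sec:tools}
From now on the hypotheses of Theorem~\ref{thm:main} are in force, and
Assumption~\ref{ass:s} is used only where stated. Fix $\alpha\in(0,1)$ so close
to $1$ that
\begin{equation}\label{eq:alpha}
\alpha\ge\kappa,\qquad\alpha\ge1-2\epsilon,\qquad\sigma:=\alpha+\beta>1\vee\gamma .
\end{equation}
Then $n^{-\sigma/2}+n^{-\vartheta\sigma}\le\rho_n$. The constants in $\lesssim$
depend on the parameters of the theorem and on moment exponents. They never
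depend on $n$, $\zeta$ or time variables, which all lie in $[0,1]$.

\subsection{A maximal inequality}
Burkholder's inequality \cite{Bu} bounds the $L^p$ norm of the maximum of a
martingale by that of its square function. As $p\ge2$, Minkowski's inequality then
gives
\begin{equation}\label{eq:burk}
\Big\|\max_l\Big|\sum_{k=1}^l\eta_k\Big|\Big\|_{L^p}\lesssim
\Big(\sum_k\|\eta_k\|_{L^p}^2\Big)^{1/2}
\end{equation}
whenever the partial sums form a martingale. The first term $\eta_1$ need not be
centred.

\begin{lemma}\label{lem:max}
Let $S<T$ and $w\in L^2(S,T)$. Let $\xi$ be a jointly measurable real process
such that $\xi_s$ is $\sF_{s-}$-measurable and $\int_S^T\E|\xi_s|\,ds<\infty$. If
\[
\|\E_r\xi_s\|_{L^p}\le w(s)\,(s-r)^{-\alpha/2}\qquad\text{for }S\le r<s\le T,
\]
then
\[
\Big\|\sup_{t\in[S,T]}\Big|\int_S^t\xi_s\,ds\Big|\Big\|_{L^p}
\lesssim(T-S)^{\frac{1-\alpha}2}\|w\|_{L^2(S,T)} .
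\]
\end{lemma}
\begin{proof}
Let $\tau_j:=2^{-j}(T-S)$, and let $\xi^j$ be a jointly measurable version of
$\xi^j_s:=\mathbf 1_{\{s>S+\tau_j\}}\E_{s-\tau_j}\xi_s$. Then $\xi^0=0$. By
martingale convergence and dominated convergence, $\xi^j\to\xi$ in
$L^1([S,T]\times\Omega)$.

Fix $j\ge1$ and put $\tau:=\tau_j$ and $\eta:=\xi^j-\xi^{j-1}$. The variable
$\eta_s$ vanishes for $s\le S+\tau$ and is $\sF_{s-\tau}$-measurable otherwise.
Also $\E_{s-2\tau}\eta_s=0$ for $s>S+2\tau$. So for each $r\in(S,S+\tau]$ the
partial sums of $(\eta_{r+k\tau})_{1\le k<2^j}$ form a martingale. By
\eqref{eq:burk} and the Cauchy--Schwarz inequality in $r$,
\begin{align*}
\Big\|\sup_t\Big|\int_S^t\eta_s\,ds\Big|\Big\|_{L^p}
&\le\int_S^{S+\tau}\Big\|\max_l\Big|\sum_{k=1}^l\eta_{r+k\tau}\Big|\Big\|_{L^p}dr\\
&\lesssim\tau^{1/2}\Big(\int_S^T\|\eta_s\|_{L^p}^2\,ds\Big)^{1/2}
\le2\tau^{\frac{1-\alpha}2}\|w\|_{L^2(S,T)} .
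\end{align*}
Sum over $j$ and apply Fatou's lemma.
\end{proof}

\subsection{Second differences}
Let $s\in(0,2)\setminus\{1\}$ and let $F$ be continuous on $\R^d$, with
$|F|\le1$ and $|\delta_y\delta_yF|\le|y|^s$ for all $y$. Then the H\"older norm
$\|F\|_{C^s}$ is at most $C(d,s)$, where $C^s$ means $C^{1,s-1}$ if $s>1$. This
is classical; see \cite[Chapter~V, \S4]{St}.

\begin{lemma}\label{lem:shift}
Let $H$ be continuous on $\R^{2d}$, with $|H|\le N$ and
$|\delta_z\delta_zH|\le N|z|_\bba^\sigma$ for all $z$. Let $0<\gamma'\le\sigma$.
Let $\Xi=(\Xi^x,\Xi^v)$ be a random vector, with $\E\Xi^v=0$ in case $\gamma'>1$.
Then $|\E H(\Xi)-H(0)|\lesssim N\,\E|\Xi|_\bba^{\gamma'}$.
\end{lemma}
\begin{proof}
Apply the fact above to $H(\cdot,v)$ with $s=\sigma/3$, and to $H(0,\cdot)$ with
$s=\sigma\in(1,2)$. This gives, for all $x$ and $v$,
\begin{gather*}
|H(x,v)-H(0,v)|\lesssim N(1\wedge|x|^{\sigma/3}),\qquad
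|H(0,v)-H(0)|\lesssim N(1\wedge|v|),\\
|H(0,v)-H(0)-v\cdot\nabla_vH(0)|\lesssim N(|v|\wedge|v|^\sigma).
\end{gather*}
Use the first two bounds if $\gamma'\le1$, and the first and third if
$\gamma'>1$.
\end{proof}

\subsection{Gaussian estimates}
Let $I_s(r,r'):=\big(\int_r^{r'}(s-t)\,dW_t,\;W_{r'}-W_r\big)$. Then
\[
M_s=\Gamma_{s-r}M_r+I_s(r,s)\quad(r\le s),\qquad
\bar M_s=\Gamma_{s-r}M_r+I_s(r,k_n(s))\quad(r\le k_n(s)).
\]
The covariance of $I_s(s-\tau,s-\tau/2)$ is $D_\tau\Sigma_0D_\tau$, where
$\Sigma_0=\int_{1/2}^1\left(\begin{smallmatrix}t^2\mathbb I&t\mathbb I\\
t\mathbb I&\mathbb I\end{smallmatrix}\right)dt$ has smallest eigenvalue $c_0>0$.
Call a random vector \emph{Gaussian of scale $\tau$} if it is Gaussian, with any
mean, and its covariance is at least $c_0D_\tau^2$. We obtain:
\begin{enumerate}[(G1)]
\item Given $\sF_r$, the vector $M_s$ is Gaussian of scale $s-r$. So is
$\bar M_s$, if $s-r\ge2/n$.
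\item The vector $\Delta_s:=M_s-\bar M_s$ is centred and independent of
$\sF_{k_n(s)}$, and $\E|\Delta_s|_\bba^q\lesssim n^{-q/2}$ for every $q>0$.
\end{enumerate}

For $\bbq\in\{\bbp,\infty\}$ let
$[f]_\bbq:=\sup_{z\ne0}|z|_\bba^{-\alpha}\|\delta_zf\|_\bbq$. The weight $g$ in
\eqref{eq:quad} will be measured by
\[
\|g\|_{(\tau)}:=\|g\|_\infty+\inf_{g=g'+g''}\big(\tau^{\alpha/2}[g']_\infty+[g'']_\bbp\big),
\]
which is nondecreasing in $\tau$.

\begin{lemma}\label{lem:gauss}
Let $G$ be Gaussian of scale $\tau\in(0,1]$, let $f\in\mL^\bbp$ and let
$\|g\|_{(\tau)}\le1$. Then
\begin{align}
\|f(G)\|_{L^p}&\lesssim\tau^{-\kappa/2}\|f\|_\bbp,\label{eq:g1}\\
\|\delta_zg(G)\|_{L^2}&\lesssim\tau^{-\alpha/2}|z|_\bba^\alpha,\label{eq:g2}\\
\big|\E[g(G)\cdot\delta_zf(G)]\big|&\lesssim\tau^{-\alpha/2}|z|_\bba^\alpha
\big(\|f(G)\|_{L^2}+\|f(G+z)\|_{L^2}\big).\label{eq:g3}
\end{align}
\end{lemma}
\begin{proof}
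In law, $G=G'+\sqrt{c_0}\,D_\tau G''$ with $G''$ standard normal and independent
of $G'$. Condition on $G'$ and apply H\"older's inequality with exponents
$\bbp/p$ and $(\bbp/p)'$ to the integral against the density of $G''$. By
scaling, this gives \eqref{eq:g1}. Applying \eqref{eq:g1} to $\delta_zg''$ and
using $\kappa\le\alpha$, we get \eqref{eq:g2}.

Let $\Sigma$ be the covariance of $G$ and $\pi_z$ the density of $G+z$. Then
\[
\int(\sqrt{\pi_z}-\sqrt{\pi_0})^2=2-2e^{-\langle\Sigma^{-1}z,z\rangle/8}
\lesssim1\wedge|D_\tau^{-1}z|^2 .
\]
Write $\pi_z-\pi_0=(\sqrt{\pi_z}-\sqrt{\pi_0})(\sqrt{\pi_z}+\sqrt{\pi_0})$. The
Cauchy--Schwarz inequality and \eqref{eq:elem} give, for $F:=g\cdot f$,
\[
|\E\,\delta_zF(G)|\lesssim\tau^{-\alpha/2}|z|_\bba^\alpha
\big(\|F(G)\|_{L^2}+\|F(G+z)\|_{L^2}\big).
\]
Since $g\cdot\delta_zf=\delta_zF-\delta_zg\cdot f(\cdot+z)$ and $|F|\le|f|$,
this bound and \eqref{eq:g2} prove \eqref{eq:g3}.
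\end{proof}

\begin{corollary}
For $r<s$ and $f\in\mL^\bbp$,
\begin{equation}\label{eq:kry}
\big(\E_r|f(M_s)|^p\big)^{1/p}+\big(\E_r|(f*\phi_n)(\bar M_s)|^p\big)^{1/p}
\lesssim(s-r)^{-\nu}\|f\|_\bbp .
\end{equation}
If $f$ depends on time and $\sup_t\|f_t\|_\bbp\lesssim1$, then for every $c>0$,
uniformly in $n$,
\begin{equation}\label{eq:khas}
\E\exp\Big(c\int_0^1\big(|f_s(M_s)|^2+|(f_s*\phi_n)(\bar M_s)|^2\big)\,ds\Big)\le C_c .
\end{equation}
\end{corollary}
\begin{proof}
Estimate \eqref{eq:kry} follows from (G1) and \eqref{eq:g1}, except for the
second term when $s-r<2/n$. In that case use
$\|f*\phi_n\|_\infty\le n^{\vartheta\kappa}\|\phi\|_{\bbp'}\|f\|_\bbp$ and
$\vartheta\kappa\le\nu$.

For \eqref{eq:khas} we follow Khasminskii. The integrand $h_s$ satisfies
$\E_rh_s\lesssim(s-r)^{-2\nu}$, and $2\nu<1$. Successive conditioning gives
$\E_S(\int_S^{S+\ell}h_s\,ds)^k\le k!\,(C\ell^{1-2\nu})^k$. Hence
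$\E_S\exp(c\int_S^{S+\ell}h_s\,ds)\le2$ for small $\ell=\ell(c)$, and we cover
$[0,1]$ by such intervals.
\end{proof}

Let $P_tf(z):=\E f(\Gamma_tz+I_t(0,t))$ be the semigroup of $M$. Its generator is
$\frac12\Delta_v+v\cdot\nabla_x$. For the strong rate we also need
\[
\omega(z):=1\wedge\big(|x|^{\frac{2+\beta}3}+|v|^\beta\big),\qquad
\|f\|_{\omega,\bbq}:=\|f\|_\bbq+\sup_{z\ne0}\frac{\|\delta_zf\|_\bbq}{\omega(z)} .
\]
Assumption~\ref{ass:s} gives $\|b_t\|_{\omega,\bbp}\lesssim1$.

\begin{lemma}
For $t\in(0,1]$, $j\in\{0,1\}$ and $\bbq\in\{\bbp,\infty\}$,
\begin{align}
\|\nabla_v^jP_tf\|_\infty&\lesssim t^{-\frac{j+\kappa}2}\|f\|_\bbp,\label{eq:P1}\\
\|\nabla_vP_tf\|_\bbq+t^{\frac\alpha2}[\nabla_vP_tf]_\bbq&\lesssim t^{-\frac12}\|f\|_\bbq,\label{eq:P2}\\
\|\nabla_vP_tf\|_{\omega,\infty}+\|\nabla_xP_tf\|_\infty&\lesssim t^{-\frac{1+\kappa}2}\|f\|_{\omega,\bbp},\label{eq:P3}\\
\|\nabla\nabla_vP_tf\|_\bbp&\lesssim t^{\frac\beta2-1}\|f\|_{\omega,\bbp}.\label{eq:P4}
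\end{align}
\end{lemma}
\begin{proof}
Let $\pi$ be the density of $I_1(0,1)$, and consider the Schwartz functions
$\pi_{ij}:=(-\nabla_x)^i(-\nabla_x-\nabla_v)^j\pi$. Since $I_t(0,t)$ has the law
of $D_tI_1(0,1)$,
\begin{equation}\label{eq:kernel}
\nabla_x^i\nabla_v^jP_tf(z)=t^{-\frac{3i+j}2}\int f(\Gamma_tz+D_tz')\,\pi_{ij}(z')\,dz' .
\end{equation}
H\"older's inequality gives \eqref{eq:P1}. Minkowski's inequality gives
$\|\nabla_x^i\nabla_v^jP_tf\|_\bbq\lesssim t^{-(3i+j)/2}\|f\|_\bbq$. Hence
$\|\delta_z\nabla_vP_tf\|_\bbq\lesssim t^{-1/2}(1\wedge|D_t^{-1}z|)\|f\|_\bbq$,
and \eqref{eq:P2} follows from \eqref{eq:elem}.

Now let $\|f\|_{\omega,\bbp}\le1$. Since $\int\pi_{1j}(x',v')\,dx'=0$, we may
subtract $f(\Gamma_tz+D_t(0,v'))$ inside \eqref{eq:kernel} when $i=1$. Since
$\int\pi_{02}=0$, we may subtract $f(\Gamma_tz)$ when $(i,j)=(0,2)$. Minkowski's
inequality then gives
\[
\|\nabla_x\nabla_v^jP_tf\|_\bbp\lesssim t^{-\frac{3+j}2+\frac{2+\beta}2},\qquad
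\|\nabla_v^2P_tf\|_\bbp\lesssim t^{\frac\beta2-1}.
\]
This proves \eqref{eq:P4}. Together with \eqref{eq:P1} and
$\nabla_xP_t=P_{t/2}\nabla_xP_{t/2}$, it also bounds the second term of
\eqref{eq:P3}. For the first term use \eqref{eq:P1}, the identity
$\delta_zP_t=P_t\delta_{\Gamma_tz}$ and the inequality
$\omega(\Gamma_tz)\le2\omega(z)$, which holds because $\beta\le(2+\beta)/3\le1$.
\end{proof}

\section{The Kolmogorov equation and weak well-posedness}\label{sec:PDE}
Fix $T\in(0,1]$. Let $\varphi$ be either a function in $C_c^\infty(\R^{2d})$ or a
velocity coordinate, $\varphi(x,v)=v_i$. For $t\in[0,T]$ put
$(Jf)_t:=\int_t^TP_{t'-t}f_{t'}\,dt'$. In mild form, the backward Kolmogorov
equation for $u$ and $g=\nabla_vu$ reads
\begin{equation}\label{eq:mild}
u_t=P_{T-t}\varphi+J(b\cdot g)_t,\qquad
g_t=\nabla_vP_{T-t}\varphi+\int_t^T\nabla_vP_{s-t}(b_s\cdot g_s)\,ds .
\end{equation}
By \eqref{eq:P1},
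\begin{equation}\label{eq:contr}
\|\nabla_vP_{s-t}(b_s\cdot g_s)\|_\infty\lesssim(s-t)^{-\frac{1+\kappa}2}\|g_s\|_\infty .
\end{equation}
This kernel is integrable and $\nabla_vP_{T-t}\varphi$ is bounded. So the second
equation in \eqref{eq:mild} defines a contraction for the norm
$\sup_te^{\lambda t}\|g_t\|_\infty$, with $\lambda$ large and independent of $T$.
Let $g$ be its bounded Borel solution, and define $u$ by the first equation.

\begin{lemma}
For every kinetic process $Y$ with drift $a$ and every $t\le T$,
\begin{equation}\label{eq:ito}
u_t(Y_t)=u_0(\zeta)+\int_0^tg_s(Y_s)\cdot dW_s+\int_0^tg_s(Y_s)\cdot\big(a_s-b_s(Y_s)\big)\,ds .
\end{equation}
\end{lemma}
\begin{proof}
Fix a finite $q>2/(1-\kappa)$ and let $\mathbb X:=L^q([0,T];\mL^\bbp)$. By
\eqref{eq:P1}, $\|Jf\|_\infty+\|\nabla_vJf\|_\infty\lesssim\|f\|_{\mathbb X}$.
For smooth compactly supported $f$, It\^o's formula gives
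\begin{equation}\label{eq:itoJ}
(Jf)_t(Y_t)=(Jf)_0(\zeta)-\int_0^tf_s(Y_s)\,ds+\int_0^t\nabla_v(Jf)_s(Y_s)\cdot(a_s\,ds+dW_s).
\end{equation}
Stop at $T_N:=T\wedge\inf\{t:\int_0^t|a_s|\,ds\ge N\}$ and take expectations.
This yields
\[
\Big|\E\int_0^{T_N}f_s(Y_s)\,ds\Big|\lesssim(1+N)\|f\|_{\mathbb X}.
\]
Thus the occupation measure on the left has a density in the dual of $\mathbb X$,
and the bound holds for all Borel $f\in\mathbb X$. By density, \eqref{eq:itoJ}
extends to all $f\in\mathbb X$. Take $f=b\cdot g$ and add It\^o's formula for
$P_{T-t}\varphi(Y_t)$.
\end{proof}

\begin{lemma}\label{lem:reg}
\begin{enumerate}[(i)]
\item If $\varphi\in C_c^\infty$ and $|\varphi|\le1$, then
$\|g_t\|_{(T-t)}\lesssim(T-t)^{-1/2}$.
\item Let $\varphi=v_i$ and let Assumption~\ref{ass:s} hold. Then
$\|g_t\|_{(1)}\lesssim1$, and the Lipschitz constant of $u_t-\varphi$ is
$\lesssim(T-t)^{(1-\kappa)/2}$. Moreover there is a Borel function $L$ with
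values in $[0,\infty]$ such that $\sup_t\|L_t\|_\bbp\lesssim1$ and, for all
$t,z,z'$,
\begin{equation}\label{eq:mvt}
|g_t(z)-g_t(z')|\le|z-z'|\int_0^1L_t\big(\lambda z+(1-\lambda)z'\big)\,d\lambda .
\end{equation}
\end{enumerate}
\end{lemma}
\begin{proof}
Let $g'$ and $g''$ be the two terms of $g$ in \eqref{eq:mild}. By \eqref{eq:P2},
\begin{equation}\label{eq:gpp}
[g''_t]_\bbp\lesssim\int_t^T(s-t)^{-\frac{1+\alpha}2}\|g_s\|_\infty\,ds .
\end{equation}

(i) By \eqref{eq:P2} and \eqref{eq:contr}, the bounded function
$y(t):=\|g_{T-t}\|_\infty$ satisfies
\[
y(t)\lesssim t^{-1/2}+\int_0^t(t-s)^{-\frac{1+\kappa}2}y(s)\,ds .
\]
The singular Gr\"onwall lemma \cite[Lemma~7.1.1]{He} says that, for $\kappa<1$,
such an inequality implies $y(t)\lesssim t^{-1/2}$. Then \eqref{eq:gpp} gives
$[g''_t]_\bbp\lesssim(T-t)^{-\alpha/2}\le(T-t)^{-1/2}$. Finally, \eqref{eq:P2}
gives $(T-t)^{\alpha/2}[g'_t]_\infty\lesssim(T-t)^{-1/2}$.

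(ii) Here $g'$ is a constant unit vector. We have
$\|b_s\cdot h\|_{\omega,\bbp}\le\|b_s\|_{\omega,\bbp}\|h\|_{\omega,\infty}$ for
any $h$. So by \eqref{eq:P3}, estimate \eqref{eq:contr} also holds with
$\|\cdot\|_{\omega,\infty}$ on both sides. The same contraction argument gives
$\|g_t\|_{\omega,\infty}\lesssim1$. Hence $\|g_t\|_{(1)}\lesssim1$ by
\eqref{eq:gpp}, and $f:=b\cdot g$ satisfies $\|f_s\|_{\omega,\bbp}\lesssim1$.
Since $u_t-\varphi=(Jf)_t$, the Lipschitz bound follows from \eqref{eq:P3}. Put
\[
L_t:=\int_t^T|\nabla\nabla_vP_{s-t}f_s|\,ds .
\]
It is bounded in $\mL^\bbp$ by \eqref{eq:P4}, and \eqref{eq:mvt} holds because
each $\nabla_vP_{s-t}f_s$ is smooth.
\end{proof}

In the next statement we apply Girsanov's theorem to convex combinations of two
processes. This device comes from proofs of pathwise uniqueness such as
\cite{KR,FF}.

\begin{proposition}\label{prop:wp}
\begin{enumerate}[(i)]
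\item {\bf(Weak well-posedness)} Equation \eqref{eq:SDE} has a weak solution,
and it is unique in law.
\item {\bf(Removing the drift)} Let $Z$ be a solution, let $Z^n$ be built from
the same $(\zeta,W)$, and put $Y^\lambda:=\lambda Z^n+(1-\lambda)Z$. For
$1\le m<m'<\infty$ and every Borel functional $\Phi\ge0$ of the path,
\begin{equation}\label{eq:gir}
\|\Phi(Y^\lambda)\|_{L^m}\lesssim\|\Phi(M)\|_{L^{m'}},\qquad\lambda\in[0,1].
\end{equation}
\end{enumerate}
\end{proposition}
\begin{proof}
Call a drift $a$ \emph{admissible} if $\E\exp(c\int_0^1|a_s|^2ds)\le C_c$ for all
$c>0$, uniformly in $n$ and $\lambda$. In that case
$\cE(a):=\exp(\int_0^1a_s\cdot dW_s-\frac12\int_0^1|a_s|^2ds)$ is a probability
density, by Novikov's criterion. By the Cauchy--Schwarz inequality, for every
real $q$,
\[
\E\,\cE(a)^q\le\Big(\E\exp\Big((2q^2-q)\int_0^1|a_s|^2ds\Big)\Big)^{1/2}\lesssim1 .
\]

(i) By \eqref{eq:khas}, the drifts $b_t(M_t)$ and $b^n_t(\bar M_t)$ are
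admissible. Under the two corresponding densities, $M$ solves \eqref{eq:SDE} and
\eqref{eq:EM} respectively. For any solution $Z$, formula \eqref{eq:ito} gives
$\E_t\varphi(Z_T)=u_t(Z_t)$ for all $t<T$ and $\varphi\in C_c^\infty$. This
determines the finite-dimensional distributions of $Z$.

(ii) The explicit scheme \eqref{eq:EM} is also unique in law. So the laws of $Z$
and $Z^n$ are obtained from that of $M$ through the densities in (i), which are
bounded in $L^2$. By \eqref{eq:khas} and the Cauchy--Schwarz inequality,
$b_t(Z_t)$ and $b^n_t(\bar Z^n_t)$ are admissible. By convexity, so is the drift
$a$ of the kinetic process $Y^\lambda$. Under the density $\cE:=\cE(-a)$, the
process $Y^\lambda$ has the law of $M$. H\"older's inequality now gives
\[
\E\,\Phi(Y^\lambda)^m\le\big(\E[\cE\,\Phi(Y^\lambda)^{m'}]\big)^{\frac m{m'}}
\big(\E\,\cE^{-\frac m{m'-m}}\big)^{1-\frac m{m'}}\lesssim\|\Phi(M)\|_{L^{m'}}^m .
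\qedhere
\]
\end{proof}

\section{Quantitative regularization: the quadrature estimate}\label{sec:quad}
Recall that $e_s(Y)=b^n_s(\bar Y_s)-b_s(Y_s)$.

\begin{proposition}\label{prop:quad}
Let $0\le S<T\le1$ and $\ell:=T-S$. Let $g:[S,T]\times\R^{2d}\to\R^d$ be any
Borel function with $\|g_s\|_{(\ell)}\le1$ for all $s$. Then for $m\in[1,p)$,
\[
\Big\|\sup_{t\in[S,T]}\Big|\int_S^tg_s(Z^n_s)\cdot e_s(Z^n)\,ds\Big|\Big\|_{L^m}
\lesssim\rho_n\,\ell^{1-\frac\alpha2}\,T^{-\nu}.
\]
\end{proposition}
\begin{proof}
By \eqref{eq:gir} with $\lambda=1$, it is enough to prove the bound with $M$ in
place of $Z^n$ and $p$ in place of $m$. We claim that
\begin{equation}\label{eq:key}
\big\|\E_r[g_s(M_s)\cdot e_s(M)]\big\|_{L^p}\lesssim\rho_n\,s^{-\nu}(s-r)^{-\alpha/2},
\qquad S\le r<s\le T .
\end{equation}
The function $s^{-2\nu}$ is decreasing, so
$\int_S^Ts^{-2\nu}ds\le\frac\ell T\int_0^Ts^{-2\nu}ds\lesssim\ell\,T^{-2\nu}$.
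The proposition therefore follows from \eqref{eq:key} and Lemma~\ref{lem:max}.
The lemma applies because $M$ is continuous and because of \eqref{eq:size} below.

To prove \eqref{eq:key}, fix $r<s$ and put $\tau:=s-r\le\ell$. We drop the index
$s$ from $b$, $b^n$, $g$ and $\Delta$, and write $e:=e_s(M)$.

\smallskip
{\bf Step 1: the size of $e$.} We have
$e=(b^n-b)(M_s)-(\delta_\Delta b^n)(\bar M_s)$. Since $\gamma\ge\beta$,
\[
\|b^n-b\|_\bbp\le K\int|z|_\bba^\beta\,\phi_n(z)\,dz\lesssim n^{-\vartheta\beta}.
\]
Also $\delta_zb^n=(\delta_zb)*\phi_n$, and $\Delta$ is independent of $\bar M_s$.
So \eqref{eq:kry}, conditioned at time $0$, and (G2) give
\begin{equation}\label{eq:size}
\|e\|_{L^p}\lesssim s^{-\nu}n^{-\beta(\vartheta\wedge\frac12)}.
\end{equation}
By \eqref{eq:alpha}, this implies
\begin{equation}\label{eq:size2}
(n\tau)^{-\alpha/2}\|e\|_{L^p}\lesssim n^{-\sigma(\vartheta\wedge\frac12)}s^{-\nu}\tau^{-\alpha/2}
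\le\rho_n\,s^{-\nu}\tau^{-\alpha/2}.
\end{equation}
As $|g|\le1$, this proves \eqref{eq:key} when $\tau<2/n$.

\smallskip
{\bf Step 2: freezing the weight.} From now on $\tau\ge2/n$. Given $\sF_r$, the
vector $\bar M_s$ is Gaussian of scale $\tau$, and $\Delta$ is independent of
$(\sF_r,\bar M_s)$. By \eqref{eq:g2} and (G2),
\[
\E_r|g(M_s)-g(\bar M_s)|^2\lesssim\tau^{-\alpha}\,\E|\Delta|_\bba^{2\alpha}\lesssim(n\tau)^{-\alpha}.
\]
The conditional Cauchy--Schwarz and Jensen inequalities give
\[
\big\|\E_r[(g(M_s)-g(\bar M_s))\cdot e]\big\|_{L^p}\lesssim(n\tau)^{-\alpha/2}\|e\|_{L^p}.
\]
In view of \eqref{eq:size2}, it remains to estimate $\E_r[g(\bar M_s)\cdot e]$.

\smallskip
{\bf Step 3: two random shifts.} Let $\chi$ be $\sF_r$-measurable with
$\|\chi\|_{L^{p/(p-1)}}\le1$, and define
\[
H(z):=\E\big[\chi\,g(\bar M_s)\cdot b(\bar M_s+z)\big].
\]
Let $\Xi$ have density $\phi_n$. The definition of $b^n$ and the independence of
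$\Delta$ give
\begin{equation}\label{eq:H}
\E[\chi\,g(\bar M_s)\cdot e]=\E H(-\Xi)-\E H(\Delta).
\end{equation}
Since $s\ge2/n$, (G1) and \eqref{eq:g1} show that
\begin{equation}\label{eq:barM}
\|f(\bar M_s+z)\|_{L^p}\lesssim s^{-\nu}\|f\|_\bbp\qquad\text{for all }f\text{ and }z .
\end{equation}
In particular $H$ is continuous and $|H|\lesssim s^{-\nu}$. For fixed $z$ and
$z_0$ put $f:=\delta_zb(\cdot+z_0)$, so that $\|f\|_\bbp\le K|z|_\bba^\beta$.
Apply \eqref{eq:g3} conditionally on $\sF_r$, then the inequalities of H\"older
and Jensen, and then \eqref{eq:barM}. We get
\[
|\delta_z\delta_zH(z_0)|=\Big|\E\Big[\chi\,\E_r\big[g(\bar M_s)\cdot\delta_zf(\bar M_s)\big]\Big]\Big|
\lesssim\tau^{-\alpha/2}s^{-\nu}|z|_\bba^{\alpha+\beta}.
\]
So Lemma~\ref{lem:shift} applies with $N\lesssim\tau^{-\alpha/2}s^{-\nu}$. Use it
for $-\Xi$ with exponent $\gamma$, and for $\Delta$ with exponent $\sigma$. The
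terms $H(0)$ cancel in \eqref{eq:H}, and
\[
\big|\E[\chi\,g(\bar M_s)\cdot e]\big|\lesssim\tau^{-\alpha/2}s^{-\nu}
\big(n^{-\vartheta\gamma}+n^{-\sigma/2}\big)\le\rho_n\,s^{-\nu}\tau^{-\alpha/2}.
\]
Taking the supremum over $\chi$ completes the proof of \eqref{eq:key}.
\end{proof}

\section{Convergence rates of the Euler scheme}\label{sec:rates}
Let $Z$ be any solution of \eqref{eq:SDE}, and let $Z^n$ be built from the same
$(\zeta,W)$.

\subsection{Weak convergence}
\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
Well-posedness is Proposition~\ref{prop:wp}(i). Let $T\in(0,1]$ and
$\varphi\in C_c^\infty$ with $|\varphi|\le1$. Applying \eqref{eq:ito} to $Z^n$
and to $Z$, we find
\[
\E\varphi(Z^n_T)-\E\varphi(Z_T)=\E\int_0^Tg_s(Z^n_s)\cdot e_s(Z^n)\,ds .
\]
Split $[0,T)$ into the intervals $[T-2\ell_k,T-\ell_k]$, where $\ell_k:=2^{-k}T$
and $k\ge1$. Their right endpoints are at least $T/2$. On the $k$-th interval,
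$\|g_s\|_{(\ell_k)}\lesssim\ell_k^{-1/2}$ by Lemma~\ref{lem:reg}(i).
Proposition~\ref{prop:quad} with $m=1$ gives
\[
|\E\varphi(Z^n_T)-\E\varphi(Z_T)|\lesssim\rho_nT^{-\nu}\sum_{k\ge1}\ell_k^{\frac{1-\alpha}2}
\lesssim\rho_nT^{-\nu}.
\]
Taking the supremum over $\varphi$ yields \eqref{eq:weak}.
\end{proof}

\subsection{Strong convergence}
Let Assumption~\ref{ass:s} hold. We first estimate the error on a short interval,
by the usual stochastic Gr\"onwall argument (cf.\ \cite{Sc}).

\begin{proposition}\label{prop:stab}
There is $\ell_0>0$, independent of $n$, with the following property. If
$0<T-S\le\ell_0$, $q\in[2,p)$ and $m\in[1,q)$, then
\[
\Big\|\sup_{t\in[S,T]}|Z^n_t-Z_t|\Big\|_{L^m}\lesssim\|Z^n_S-Z_S\|_{L^q}+\rho_n .
\]
\end{proposition}
\begin{proof}
Solve \eqref{eq:mild} for $\varphi=v_1,\dots,v_d$. Collect the solutions in a
vector $\mathbf u$ and their $v$-gradients in the rows of a matrix $\mathbf g$.
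Let $L$ be the sum of the $d$ functions from \eqref{eq:mvt}. By
Lemma~\ref{lem:reg}(ii), we can choose $\ell_0$ so that
$z\mapsto\mathbf u_t(z)-v$ is $\frac12$-Lipschitz for $t\in[S,T]$. For such $t$
set
\[
R_t:=\int_S^t\mathbf g_s(Z^n_s)\,e_s(Z^n)\,ds,\qquad
U_t:=\big(X^n_t-X_t,\ \mathbf u_t(Z^n_t)-\mathbf u_t(Z_t)-R_t\big),
\]
and let $R^*:=\sup_{[S,T]}|R|$. Proposition~\ref{prop:quad},
Lemma~\ref{lem:reg}(ii) and $1-\alpha/2>\nu$ give $\|R^*\|_{L^q}\lesssim\rho_n$.
The Lipschitz bound gives
\begin{equation}\label{eq:compare}
|Z^n_t-Z_t|\le2\big(|U_t|+|R_t|\big),\qquad|U_S|\le2|Z^n_S-Z_S| .
\end{equation}
By \eqref{eq:ito},
\[
dU_t=\big((V^n_t-V_t)\,dt,\ (\mathbf g_t(Z^n_t)-\mathbf g_t(Z_t))\,dW_t\big).
\]
By \eqref{eq:mvt} and \eqref{eq:compare}, both coefficients are at most
$2\Lambda_t(|U_t|+|R_t|)$, where
$\Lambda_t:=1+\int_0^1L_t(Y^\lambda_t)\,d\lambda$. Put
$A_t:=C\int_S^t\Lambda_s^2\,ds$. By Jensen's inequality in $\lambda$,
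\eqref{eq:gir} and \eqref{eq:khas},
\begin{equation}\label{eq:expA}
\E e^{cA_T}\le C_c\qquad\text{for all }c>0 .
\end{equation}
If $C=C(q)$ is large, It\^o's formula and Young's inequality give
$d|U|^q\le(|U|^q+|R|^q)\,dA+dN$ for a continuous local martingale $N$. Since
$\int e^{-A}dA\le1$,
\[
e^{-A_t}|U_t|^q\le|U_S|^q+(R^*)^q+\int_S^te^{-A_s}\,dN_s .
\]
Let $B:=\|U_S\|_{L^q}+\|R^*\|_{L^q}$ and $y>0$. Stop when the left side first
reaches or exceeds $y^q$, localize the last term, and use Fatou's lemma. This
gives
\[
\mP\Big(\sup_{[S,T]}e^{-A/q}|U|>y\Big)\le(B/y)^q .
\]
Hence $\|\sup e^{-A/q}|U|\|_{L^{m'}}\lesssim B$ for $m'\in(m,q)$. By H\"older's
inequality and \eqref{eq:expA}, $\|\sup|U|\|_{L^m}\lesssim B$. Now
\eqref{eq:compare} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
Fix a partition $0=t_0<\dots<t_l=1$ with mesh at most $\ell_0$. Consider the
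statement
\[
\Big\|\sup_{t\le t_i}|Z^n_t-Z_t|\Big\|_{L^m}\lesssim\rho_n\quad\text{for every }m\in[1,p).
\]
It is trivial for $i=0$. It passes from $i$ to $i+1$ by
Proposition~\ref{prop:stab}, with any $q\in(m\vee2,p)$. This proves
\eqref{eq:strong} for every solution $Z$.

The process $Z^n$ is a function of $(\zeta,W)$ alone, and $\rho_n\to0$ for small
$\epsilon$. So two solutions with the same $(\zeta,W)$ coincide. Strong existence
follows from Proposition~\ref{prop:wp}(i) and the Yamada--Watanabe theorem.
\end{proof}

\appendix
\section{On the hypotheses}\label{app}
The blocks $(\cR^\bba_j)_{j\ge0}$ and $(\cR^x_k)_{k\ge0}$ are the Fourier
multipliers of smooth dyadic partitions of unity in the frequency
$\xi=(\xi_x,\xi_v)$. Their symbols are supported in
$\{2^{j-1}\le|\xi|_\bba\le2^{j+1}\}$ and $\{2^{k-1}\le|\xi_x|\le2^{k+1}\}$
respectively, with no lower bound for index $0$. Changing $b$ on a null set of
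times affects neither \eqref{eq:SDE} nor \eqref{eq:EM}, so the suprema over $t$
in \eqref{eq:Bw} and \eqref{eq:Bs} may be read as essential suprema.

\begin{lemma}\label{lem:besov}
Let $\beta\in(0,1)$, $\bbp\in(2,\infty)^2$ and $\kappa<1$. Then \eqref{eq:Bw}
implies Assumption~\ref{ass:w}, and \eqref{eq:Bs} implies
Assumption~\ref{ass:s}.
\end{lemma}
\begin{proof}
Each block is reproduced by convolution with a rescaled Schwartz function.
Young's inequality therefore gives Bernstein's bounds
\[
\|\delta_z\cR^\bba_jf\|_\bbp\lesssim(1\wedge2^j|z|_\bba)\|\cR^\bba_jf\|_\bbp,\qquad
\|\delta_{(x,0)}\cR^x_kf\|_\bbp\lesssim(1\wedge2^k|x|)\|\cR^x_kf\|_\bbp .
\]
Also $\sum_{j\ge0}(1\wedge2^jy)2^{-js}\lesssim y^s$ for $s\in(0,1)$. Summing over
the blocks proves the first claim.

Assume \eqref{eq:Bs}. Summing over $k$ gives \eqref{eq:Bw}. Since
$\cR^x_k\cR^\bba_j=0$ for $k>3j+4$, summing over $j$ gives
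$\|\cR^x_kb_t\|_\bbp\lesssim2^{-k(2+\beta)/3}$. The second claim now follows like
the first.
\end{proof}

\begin{example}\label{ex:phi}
Let $\zeta=0$ and $b\in C_c^\infty(\R^{2d};\R^d)$. Then \eqref{eq:Bs} holds for
all $\beta$ and $\bbp$.

(a) \emph{Moments.} Let $b=\psi\,\mathbf n$, where $\mathbf n$ is a unit vector,
$0\le\psi\le1$ and $\psi=1$ on $\{|z|\le10\}$. On the event $\{\sup|W|\le1\}$,
both $Z$ and $\bar Z^n$ stay in this ball. There
\[
(V_1-V^n_1)\cdot\mathbf n=\int_0^1(1-\psi*\phi_n)(\bar Z^n_s)\,ds
\ge\int_{|z|_\bba>Cn^\vartheta}\phi(z)\,dz .
\]
So no polynomial strong rate holds unless the tails of $\phi$ decay polynomially.

(b) \emph{Centring.} Let $b(x,v)=v$ near the origin. Let $\phi$ be bounded and
compactly supported, with $\mu:=\int v\,\phi\ne0$. For large $n$ we have
$b^n(x,v)=v-n^{-\vartheta}\mu$ on a fixed ball around the origin. On the event
that $\sup|W|$ is below a small constant, $Z$ and $\bar Z^n$ stay in that ball.
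This event has positive probability, and on it
\[
V_1-V^n_1=(e-1)\,n^{-\vartheta}\mu+\int_0^1e^{1-s}\big(V^n_s-V^n_{k_n(s)}\big)\,ds .
\]
The integral is $O(n^{-1/2})$ in $L^1$. For $\vartheta<1/2$ the strong error is
thus at least $cn^{-\vartheta}$ for large $n$. So the bound in
Corollary~\ref{cor:HLL}(ii) fails for this $\phi$ when $\beta>\kappa$ and
$\epsilon$ is small.
\end{example}

\end{document}
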